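\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Li}{\textup{Li}}
\newcommand{\Gal}{\textup{Gal}}
\newcommand{\ord}{\textup{ord}}

\title{Hooley's problem for all but very few shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hooley asked whether $a^n-b$ is composite for almost all $n$. J\"arviniemi and Ter\"av\"ainen proved this assuming GRH and a pair correlation conjecture. GRH is now a theorem, and we study what follows with no second hypothesis. We show that for all but $O((\log\log H)^4)$ primes $b\le H$, each of $a^n\pm b$ and $ba^n\pm1$ is prime only on a set of exponents of upper density $o_{H\to\infty}(1)$. More generally, the exceptional shifts of height at most $H$ that are not perfect powers generate a multiplicative group of rank at most $(\log\log H)^4$. We do not settle the problem for any individual shift. We do show, by constructing a model for the discrete logarithms, that a covering argument based only on Chebotarev-type estimates with the GRH error term cannot settle it, and cannot improve our bound except in the exponent $4$.
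\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Primes should be very rare in a sequence such as $2^n+5$: the usual heuristic predicts about $\log N$ of them with $n\le N$, up to a constant factor. Yet even the following question, which goes back to Hooley~\cite{hooleybook}, is open.

\begin{question}\label{q}
Let $a>1$ and $b$ be integers. Do the exponents $n$ for which $a^n-b$ is prime have natural density $0$?
\end{question}

J\"arviniemi and Ter\"av\"ainen~\cite{jt} obtained a positive answer from two assumptions. The first is the generalized Riemann hypothesis (GRH). The second is a Brun--Titchmarsh inequality in Kummer extensions, for primes $p\equiv1\pmod m$ as small as $m\exp(\sqrt{\log m})$, which they derived from a pair correlation conjecture for Artin $L$-functions. The first assumption has since been proved (see Subsection~\ref{subsec:grh}). The second concerns primes far smaller than those that the Chebotarev density theorem can count, even with GRH. In this paper we dispense with it, at the price of a very small set of exceptional shifts.

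It costs nothing to allow rational shifts. Write $b=v/u$ in lowest terms with $u\ge1$, and call $\max\{u,|v|\}$ the \emph{height} of $b$. We say that $b\ne0$ is \emph{admissible} if $(uv,a)=1$ and $|b|$ is not a $k$th power of a rational number for any $k\ge2$. Let $\omega(n)$ be the number of distinct prime factors of $n$. Our main result is as follows.

\begin{theorem}\label{thm:main}
For every integer $a>1$ there are constants $c,C>0$ with the following property. Let $H\ge C$, let $t\ge(\log\log H)^4$ be an integer, and let $b_1,\dots,b_t$ be multiplicatively independent admissible numbers of height at most $H$. Then at least one of them, $b=v/u$ say, satisfies
\begin{equation}\label{eq:main}
\Big|\Big\{n\le N:\ \omega(ua^n-v)\le \frac{c\log t}{\log\log t}\Big\}\Big|\le \frac{CN}{(\log t)^{1/6}}\qquad\text{for all } N\ge e^{3\sqrt t}.
\end{equation}
\end{theorem}

Let $\delta(b)$ be the upper density of the set of $n$ for which $ua^n-v$ is prime.

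\begin{corollary}\label{cor:density}
Let $a>1$, let $H$ be large, and let $\mathcal E$ be the set of admissible $b$ of height at most $H$ with $\delta(b)>C(\log\log\log H)^{-1/6}$. Then $\mathcal E$ generates a group of rank at most $(\log\log H)^4$, and
\[
|\mathcal E|\le\exp\big(O((\log\log H)^5)\big).
\]
In particular, for all but $O((\log\log H)^4)$ primes $b\le H$, each of the four sequences $a^n\pm b$, $ba^n\pm1$ is prime only on a set of $n$ of upper density $O((\log\log\log H)^{-1/6})$.
\end{corollary}

One may equally well fix the range of exponents first.

\begin{corollary}\label{cor:finite}
Let $a>1$ and let $N$ be large. For all but at most $(\log N)^2$ primes $b\le\exp\exp(\frac12\sqrt{\log N})$, each of the four sequences $a^n\pm b$, $ba^n\pm1$ has $O(N(\log\log N)^{-1/6})$ prime terms with $n\le N$.
\end{corollary}

\begin{remark}
These results fall short of Question~\ref{q}. They do not give $\delta(b)=0$ for any particular $b$, and the shift $b=-5$ could be among the exceptions for every $N$ in Corollary~\ref{cor:finite}.
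\end{remark}

Our second theorem accounts for this. If $a$ is a primitive root modulo $p$ and $\lambda(p)$ is the discrete logarithm of $b$, then $p\mid a^n-b$ exactly when $n\equiv\lambda(p)\pmod{p-1}$. The argument of~\cite{jt}, like ours, aims to cover most integers by classes of this kind. For $t$ shifts of height at most $H$, the Chebotarev density theorem counts the primes $p\le X$, $p\equiv1\pmod m$, whose logarithms satisfy given linear congruences modulo $m$, and its error term is roughly $\sqrt X\log(XH^t)$. Estimates of this quality do not force a covering.

\begin{theorem}\label{thm:limit}
Let $\mathcal Q$ be any set of odd primes, and put $H_t=\exp\exp(t^{50})$. There are residues $\lambda_i(p)\pmod{p-1}$, for $i\ge1$ and $p\in\mathcal Q$, with the following two properties.
\begin{itemize}
\item[(i)] For all $t,m\ge1$, every coset $\mathcal C$ of a subgroup of $(\Z/m\Z)^t$, and every $X\ge2$,
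\[
\sum_{\substack{p\le X,\ p\in\mathcal Q\\ p\equiv1\ (\mathrm{mod}\ m)}}\Big(1_{(\lambda_1(p),\dots,\lambda_t(p))\in\mathcal C}-\frac{|\mathcal C|}{m^t}\Big)\ll\sqrt X\log H_t,
\]
with an absolute implied constant.
\item[(ii)] For every $i$ and every $X$, the integers lying in none of the classes $\lambda_i(p)\pmod{p-1}$ with $p\le X$, $p\in\mathcal Q$, have density at least $1/3$.
\end{itemize}
\end{theorem}

One should think of $\lambda_i$ as the logarithm of a fictitious shift of height $H_i$. About $(\log\log H)^{1/50}$ of these shifts have height at most $H$, and the covering fails for all of them. In this sense a power of $\log\log H$ is the limit of the method. Theorem~\ref{thm:limit} says nothing about the true logarithms, and it does not exclude arguments that use other information about them.

\subsection{The Riemann hypothesis}\label{subsec:grh}

By GRH we mean the statement that, for every number field $F$, all zeros of $\zeta_F(s)$ with $0<\textup{Re}(s)<1$ lie on $\textup{Re}(s)=1/2$. This was proved in 2026; see Liu~\cite[Theorem 1.1]{liu} and the references there to the work of OpenAI. We use it only through Lemmas~\ref{lem:cheb} and~\ref{lem:order}. A reader who prefers may regard Theorem~\ref{thm:main} and its corollaries as conditional on GRH alone. The proof needs the full square-root saving, and an error term $X^{1/2+\varepsilon}$ would not be enough. Theorem~\ref{thm:limit} does not use GRH.

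\subsection{Earlier work}

Hooley's own treatment of $2^n-b$ in~\cite{hooleybook} also needed a hypothesis beyond GRH. Without such a hypothesis one can average over the shift. For fixed $n$, the numbers $a^n-b$ with $1\le b\le H$ fill an interval, so sieving by the primes up to $\sqrt H$ shows that $\delta(b)>\varepsilon$ for only $O_\varepsilon(H/\log H)$ such $b$. This gives no information on a sparse set of shifts. By contrast, Corollary~\ref{cor:density} applies to almost all members of \emph{any} set of primes whose counting function grows faster than $(\log\log H)^4$. We know of no earlier bound of comparable strength.

The second moment framework, and its division according to the size of $(p-1,q-1)$, is taken from~\cite{jt}. The new step is the treatment of large greatest common divisors in Section~\ref{sec:large}. The failure of the covering in Theorem~\ref{thm:limit} rests on an argument of Erd\H{o}s and Wagstaff~\cite{ew}, who showed that few integers have a large divisor of the form $p-1$.

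\subsection{Comparison with Artin's primitive root conjecture}

Before GRH was available, Gupta and Murty~\cite{gm} and Heath-Brown~\cite{hb} proved that Artin's conjecture can fail for only a few multiplicatively independent bases. Theorem~\ref{thm:main} is a statement of a similar kind, though our number of exceptions grows slowly with the height. The proof is closer to Linnik's work on the least quadratic non-residue~\cite{linnik}, in that a few bad elements are multiplied together to give too many. The estimate that we play this against, Lemma~\ref{lem:kummer}, is a variant for Kummer extensions of the mean square Chebotarev bound of Murty, Murty and Saradha~\cite{mms}.

\section{Notation and preliminary lemmas}\label{sec:notation}

The letters $p,q,\ell$ denote primes, and $\zeta_m$ is a primitive $m$th root of unity. We write $\omega(n,z)$ and $\Omega(n,z)$ for the number of prime factors $\ell\le z$ of $n$, counted without and with multiplicity. We put $\psi(n)=n/\phi(n)$. Implied constants may depend on $a$, except in Section~\ref{sec:limit}, where they are absolute.

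If $a=a_0^h$, then Theorem~\ref{thm:main} for $a$ follows from the theorem for $a_0$ applied with $hN$ in place of $N$. We therefore assume that $a$ is not a perfect power. Let $b_i=v_i/u_i$ be as in the theorem, so that $t$ is large. Until the end of Section~\ref{sec:large} we use the parameters
\begin{equation}\label{eq:param}
x=e^{\sqrt t},\qquad y=\exp\big((\log x)^{0.99}\big),\qquad L=\log\log x,\qquad R=a\prod_{i\le t}u_i|v_i|.
\end{equation}
Thus $t=(\log x)^2=e^{2L}$ and $\log\log H\le\sqrt{\log x}$. Consequently
\begin{equation}\label{eq:Lambda}
\Lambda:=\log(Rx)\le\exp\big(2\sqrt{\log x}\big)=y^{o(1)}.
\end{equation}

\begin{lemma}[Chebotarev density theorem]\label{lem:cheb}
Let $F/\Q$ be a Galois extension of degree $d$, unramified at the primes not dividing the positive integer $D$. Let $\mathcal C\subset\Gal(F/\Q)$ be nonempty and stable under conjugation. For $X\ge2$, the number of primes $p\le X$, $p\nmid D$, with Frobenius in $\mathcal C$ is
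\[
\frac{|\mathcal C|}{d}\Li(X)+O\big(|\mathcal C|\sqrt X\log(dDX)\big).
\]
\end{lemma}

\begin{proof}
Combine GRH with~\cite[Th\'eor\`eme 4]{serre} and the bound $\log|\textup{disc}\,F|\le d\log(dD)$ from~\cite[Proposition 6]{serre}.
\end{proof}

\begin{lemma}\label{lem:power}
Let $m$ be odd. Let $\gamma\in\Q^\times$ be composed of primes dividing $R$, and suppose that $\gamma$ is not an $\ell$th power in $\Q$ for any $\ell\mid m$. The number of primes $p\le X$, $p\nmid R$, such that $p\equiv1\pmod m$ and $\gamma$ is an $m$th power modulo $p$ is
\[
\frac{\Li(X)}{m\phi(m)}+O\big(\sqrt X\log(mRX)\big).
\]
\end{lemma}

\begin{proof}
These are the primes $p\nmid mR$ that split completely in $\Q(\zeta_m,\gamma^{1/m})$, a field unramified outside $mR$. For $\ell\mid m$ the real field $\Q(\gamma^{1/\ell})$ is not normal, so $\gamma$ is not an $\ell$th power in $\Q(\zeta_m)$. By Kummer theory the degree is therefore $m\phi(m)$, and Lemma~\ref{lem:cheb} applies.
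\end{proof}

\begin{lemma}\label{lem:order}
For $X\ge16$ and $1\le w\le\log X$, the number of primes $p\le X$, $p\nmid a$, with $\ord_p(a)\le(p-1)/w$ is
\[
\ll\frac{X}{w\log X}+\frac{X\log\log X}{(\log X)^2}.
\]
\end{lemma}

\begin{proof}
Given GRH, this is~\cite[Theorem 6]{kp}, which refines the argument of Hooley~\cite{hooley}.
\end{proof}

\begin{lemma}[Upper bound sieve]\label{lem:sieve}
Let $M\ge2$. For each prime $\ell\le M$ remove $\rho(\ell)\le\min\{3,\ell-1\}$ residue classes modulo $\ell$. The number of integers in $(M,2M]$ that remain is $\ll M\prod_{\ell\le M}(1-\rho(\ell)/\ell)$, with an absolute implied constant.
\end{lemma}

\begin{proof}
See~\cite[Theorem 2.2]{hr}.
\end{proof}

Finally, the Brun--Titchmarsh inequality and partial summation give, uniformly for $d\ge1$,
\begin{equation}\label{eq:bt}
\sum_{\substack{p\le x\\ p\equiv1\ (\mathrm{mod}\ d)}}\frac1{p-1}\ll\frac{L}{\phi(d)}.
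\end{equation}

\section{Outline of the argument}\label{sec:outline}

We sieve with primes $p=24r_p+1\in(y,x]$ for which $r_p$ has no small prime factor. Once $n$ is fixed modulo $24$, a suitable such prime divides $u_ia^n-v_i$ whenever $n$ lies in a certain class $\lambda_i(p)\pmod{r_p}$. The expected number of these classes that contain $n$ is $\gg L/\log L$. The variance is governed by the pairs $p<q$ for which $g=(r_p,r_q)>1$ and $\lambda_i(p)\equiv\lambda_i(q)\pmod g$. We say that such a pair \emph{collides} at the index $i$. Write $r_p=gk$ and $r_q=gk'$. There are three cases.

\begin{itemize}
\item[(i)] If $g\le q^{1/10}$, the Chebotarev density theorem shows that collisions are rare for each $i$ separately (Section~\ref{sec:small}).
\item[(ii)] Suppose that $g$ is large, and that either $k'$ is very small or $g$ has no prime factor in a certain interval. We bound the number of all such pairs by a sieve, whether or not they collide (Subsection~\ref{subsec:thin}). The bound is just good enough because we only use primes for which $p-1$ does not have too many small prime factors.
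\item[(iii)] In the remaining case $g$ has a prime factor $\ell$ that is fairly large, but much smaller than $k'$. Here we average over $i$ (Subsection~\ref{subsec:rich}).
\end{itemize}

To see the idea in (iii), suppose that $p$ and $q$ both have size $X$ and that $k,k'$ have size $K$. There are about $XK$ such pairs, up to logarithms. If a pair collides at $j$ indices, then $p$ and $q$ fall in the same one of $\ell^j$ classes, determined by $j$ logarithms modulo $\ell$. Once $\ell^j\ge X$, GRH shows that at most about $\ell X$ pairs share a class. For $\ell$ a small power of $K$ this saves a power of $K$, which is enough to pay for the choice of the $j$ indices. So a typical pair collides at fewer than $j\le\log x$ of the $t=(\log x)^2$ indices, and some index sees few collisions.

No information about primes in an individual progression to a large modulus $g$ is used. This is how we avoid the second hypothesis of~\cite{jt}.

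\section{The sieving primes}\label{sec:primes}

For $p\equiv1\pmod{24}$ put $r_p=(p-1)/24$. Let $\cP$ be the set of primes $p\in(y,x]$, $p\nmid R$, such that
\begin{itemize}
\item[(P1)] $p\equiv1\pmod{24}$, and $r_p$ has no prime factor $\le L$;
\item[(P2)] $a$ is not an $\ell$th power modulo $p$ for any $\ell\mid r_p$;
\item[(P3)] $\Omega(p-1,z)\le1.1\log\log z+2$ for all $z\ge\log x$.
\end{itemize}
By (P2), for $p\in\cP$ and $i\le t$ there is a unique residue $\lambda_i(p)\pmod{r_p}$ such that $b_ia^{-\lambda_i(p)}$ is an $r_p$th power modulo $p$. For $0\le\nu<24$ let
\[
\cP_{i,\nu}=\{p\in\cP:\ b_ia^{-\nu}\text{ is a $24$th power modulo }p\}.
\]
Since $(24,r_p)=1$, a unit modulo $p$ that is both a $24$th power and an $r_p$th power equals $1$. Hence, for $p\in\cP_{i,\nu}$,
\begin{equation}\label{eq:divides}
n\equiv\nu\pmod{24},\quad n\equiv\lambda_i(p)\pmod{r_p}\quad\Longrightarrow\quad p\mid u_ia^n-v_i.
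\end{equation}

\begin{lemma}\label{lem:first}
For all $i$ and $\nu$ we have
\[
\mu_{i,\nu}:=\sum_{p\in\cP_{i,\nu}}\frac1{r_p}\gg\frac{L}{\log L}.
\]
\end{lemma}

\begin{proof}
Put $\gamma=b_ia^{-\nu}$ and $F=\Q(\zeta_{24},\gamma^{1/24})$, so that $[F:\Q]\le192$. As $b_i$ is admissible, $|\gamma|$ is neither a square nor a cube. Thus $X^3-|\gamma|$ and $X^4-|\gamma|$ are irreducible and have both real and non-real roots. It follows that no cube root or fourth root of $\gamma$ lies in an abelian field. Every field between $\Q(\zeta_{24})$ and $F$ has the form $\Q(\zeta_{24},\gamma^{1/d})$ with $d\mid24$. So the maximal abelian subfield of $F$ is
\[
\Q(\zeta_{24},\sqrt\gamma)=\Q(\zeta_{24},\sqrt D),
\]
for some squarefree $D\ge1$ coprime to $6$.

Let $W=\prod_{\ell\le L}\ell\le(\log x)^2$ and $E=\Q(\zeta_{24W})$. The group $G$ of units $e$ modulo $24W$ with $e\equiv1\pmod{24}$ is a product $\prod_{\ell\le L}G_\ell$, where $|G_2|=2$, $|G_3|=3$, and $G_\ell=(\Z/\ell\Z)^\times$ for $\ell\ge5$. Call $e$ \emph{good} if all its components are nontrivial, that is, if $(e-1)/24$ is coprime to $W$. By Mertens' theorem a proportion $\gg1/\log L$ of $G$ is good.

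Restriction to $E$ identifies $\Gal(EF/F)$ with $G$, unless $D>1$ and $D\mid W$. In that case it identifies it with the kernel of the Jacobi symbol $(e/D)$. Choose a prime $\ell_0\mid D$ and fix all components of $e$ but the one at $\ell_0$. Of the $\ell_0-2$ nontrivial values of that component, at least $(\ell_0-3)/2\ge(\ell_0-2)/3$ put $e$ in the kernel.

In either case, the automorphisms of $EF$ that fix $F$ and act on $E$ by a good $e$ form a conjugation-stable set of density $\gg1/\log L$ in $\Gal(EF/\Q)$. A prime with Frobenius in this set satisfies (P1) and has $\gamma$ as a $24$th power. By Lemma~\ref{lem:cheb}, \eqref{eq:Lambda} and partial summation, such primes in $(y,x]$ have reciprocal sum
\[
\gg\frac{\log\log x-\log\log y}{\log L}\gg\frac L{\log L}.
\]

It remains to impose (P2) and (P3). If $p$ satisfies (P1) but not (P2), then $\ord_p(a)\le(p-1)/L$. By Lemma~\ref{lem:order}, these primes in $(y,x]$ have reciprocal sum $O(1)$.

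If (P3) fails at $z$, put $m=\lceil\log\log z\rceil\ge\log L$ and $z_m=\exp(e^m)$. Then $\Omega(p-1,z_m)>1.1m$. We have $1.1^{\Omega(n,z_m)}=\sum_{d\mid n}h(d)$, where $h$ is multiplicative, $h(\ell^s)=0.1\cdot1.1^{s-1}$ for $\ell\le z_m$, and $h(\ell^s)=0$ for $\ell>z_m$. By~\eqref{eq:bt},
\[
\sum_{\substack{p\le x\\ \Omega(p-1,z_m)>1.1m}}\frac1p\ll1.1^{-1.1m}L\sum_d\frac{h(d)}{\phi(d)}\ll1.1^{-1.1m}e^{0.1m}L\le e^{-m/250}L.
\]
The sum over $m\ge\log L$ is $O(L^{1-1/250})$. Both losses are $o(L/\log L)$.
\end{proof}

\section{The second moment}\label{sec:moment}

From now on a \emph{pair} means two primes $p<q$ in $\cP$ with $g:=(r_p,r_q)>1$. We write $r_p=gk$ and $r_q=gk'$, so that $k<k'$. The \emph{weight} of the pair is
\begin{equation}\label{eq:weight}
\frac{g}{r_pr_q}=\frac1{gkk'}=\frac1{\sqrt{r_pr_qkk'}}.
\end{equation}
The pair \emph{collides at $i$} if $\lambda_i(p)\equiv\lambda_i(q)\pmod g$. Let $\Sigma_i$ be the total weight of the pairs that collide at $i$.

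\begin{proposition}\label{prop:key}
We have $\displaystyle\frac1t\sum_{i\le t}\Sigma_i\ll L^{9/5}$.
\end{proposition}

This is proved in Sections~\ref{sec:small} and~\ref{sec:large}. We first draw the consequences.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $i$ with $\Sigma_i\ll L^{9/5}$. Fix $\nu$, put $\mu=\mu_{i,\nu}$, and let
\[
Z(n)=|\{p\in\cP_{i,\nu}:\ n\equiv\lambda_i(p)\pmod{r_p}\}|.
\]
By~\eqref{eq:divides} we have $Z(n)\le\omega(u_ia^n-v_i)$ when $n\equiv\nu\pmod{24}$. Among these $n$, the classes belonging to $p$ and $q$ meet in a set of relative density $1/(r_pr_q)$ if $(r_p,r_q)=1$. If $p<q$ is a pair, the relative density is the weight of the pair if it collides at $i$, and $0$ if it does not. Expanding the square therefore gives
\[
\sum_{\substack{n\le N\\ n\equiv\nu\ (\mathrm{mod}\ 24)}}(Z(n)-\mu)^2\le\frac N{24}(\mu+2\Sigma_i)+O(x^2).
\]
Let $N\ge x^3=e^{3\sqrt t}$. By Lemma~\ref{lem:first}, the number of these $n$ with $Z(n)<\mu/2$ is
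\[
\ll N\,\frac{\mu+L^{9/5}}{\mu^2}\ll NL^{-1/5}(\log L)^2\ll NL^{-1/6}.
\]
Summing over $\nu$ and recalling that $L=\frac12\log t$ gives~\eqref{eq:main}.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:density} and~\ref{cor:finite}]
Take $t=\lceil(\log\log H)^4\rceil$. For large $H$ no element of $\mathcal E$ satisfies~\eqref{eq:main}, so $\mathcal E$ generates a group of rank at most $t-1$. Send each $b\in\mathcal E$ to its vector of prime exponents, a map that is at most two-to-one. The images are integer vectors of $\ell^1$-norm at most $3\log H$ in a real space of dimension less than $t$. Balls of radius $1/2$ around them have disjoint interiors, so comparing volumes gives $|\mathcal E|\le2(1+6\log H)^t$.

As $b$ runs over the primes not dividing $a$, each of the four families $b$, $-b$, $1/b$, $-1/b$ is admissible and multiplicatively independent. So fewer than $t$ members of each family, of height at most $H$, fail~\eqref{eq:main}. This completes the proof of Corollary~\ref{cor:density}. For Corollary~\ref{cor:finite}, apply the same remark with $t=\lfloor(\log N)^2/9\rfloor$ and $H=\exp\exp(\frac12\sqrt{\log N})$.
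\end{proof}

\section{Pairs with small gcd}\label{sec:small}

Here we show that, for every $i$, the pairs with $g\le q^{1/10}$ contribute $O(L)$ to $\Sigma_i$. By (P1), $g$ is odd and $g>L$.

Fix $g$ and $p$. If the pair $p<q$ collides at $i$, then $q\equiv1\pmod g$ and $\gamma=b_ia^{-\lambda_i(p)}$ is a $g$th power modulo $q$. Since $b_i$ is admissible, $\gamma$ is not an $\ell$th power in $\Q$ for any $\ell$. For $\max\{y,g^{10}\}\le X\le x$, the error term in Lemma~\ref{lem:power} with $m=g$ is $O(X^{0.6})$ by~\eqref{eq:Lambda}, which is smaller than the main term. Partial summation shows that the possible $q$ satisfy
\[
\sum_q\frac1{r_q}\ll\frac L{g\phi(g)}.
\]
Now sum over $p$ using~\eqref{eq:bt}, and then over $g$. The total is
\[
\ll\sum_{g>L}g\cdot\frac L{\phi(g)}\cdot\frac L{g\phi(g)}=L^2\sum_{g>L}\frac1{\phi(g)^2}\ll L.
\]

\section{Pairs with large gcd}\label{sec:large}

It remains to treat the pairs with $g>q^{1/10}$. We attach some parameters to each of them.

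Let $Q$ be the number of the form $y^{2^m}$, $m\ge0$, with $Q<q\le Q^2$, and put
\[
K_0=\exp\big((\log Q)^{0.52}\big).
\]
If $k'>K_0$, let $K$ be the number of the form $K_0^{2^m}$, $m\ge0$, with $K<k'\le K^2$, and put
\[
j=\Big\lfloor\frac{\log K}{20L}\Big\rfloor,\qquad z=Q^{2/j}.
\]
There are $O(L)$ possible values of $Q$, and $O(L)$ values of $K$ for each $Q$. We have $K<\min\{x,Q^2\}$ and
\begin{equation}\label{eq:Klarge}
\log K\ge(\log Q)^{0.52}\ge(\log x)^{0.51}.
\end{equation}
It follows that
\begin{equation}\label{eq:j}
1\le j\le\frac{\log x}{L},\qquad t^j\le K^{1/10},\qquad 40L\frac{\log Q}{\log K}\le\log z\le80L\frac{\log Q}{\log K}.
\end{equation}
In particular $\log z\ge20L$ and $\log z\le80L(\log Q)^{0.48}$, so
\begin{equation}\label{eq:z}
(\log x)^{20}\le z\le K^{1/10}.
\end{equation}

Call the pair \emph{rich} if $k'>K_0$ and $g$ has a prime factor in $(z,K^{1/10}]$. Otherwise call it \emph{poor}.

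\subsection{Bounds for poor pairs}\label{subsec:thin}

We bound the total weight of the poor pairs, ignoring collisions.

\begin{lemma}\label{lem:poor}
Let $Q\ge y$ and $\log x\le z_1\le z_2\le T\le Q^2$. The pairs with $g>Q^{1/10}$ and $k'\le T^2$, for which $g$ has no prime factor in $(z_1,z_2]$, have total weight
\[
\ll\frac{(\log T)^2}{\log Q}\cdot\frac{(\log z_1)^{4/5}}{\log z_2}.
\]
\end{lemma}

\begin{proof}
By (P3), both $\omega(g,z_1)+\omega(k,z_1)$ and $\omega(g,z_1)+\omega(k',z_1)$ are at most $1.1\log\log z_1+2$. As $1.1\log2<4/5$, every pair satisfies
\begin{equation}\label{eq:rankin}
1\le4(\log z_1)^{4/5}\,2^{-\omega(g,z_1)}\,2^{-(\omega(k,z_1)+\omega(k',z_1))/2}.
\end{equation}

Fix $k<k'$ and put $D=kk'(k'-k)$. Let $M\ge Q^{1/10}$, and let $\mathcal R$ be any set of primes not exceeding $z_2$. We count the $g\in(M,2M]$ with no prime factor in $\mathcal R$ for which $24gk+1$ and $24gk'+1$ are prime. Such $g$ avoid the class $0$ modulo each $\ell\in\mathcal R$, and two distinct nonzero classes modulo each $\ell\le M$ with $\ell\nmid6D$. By Lemma~\ref{lem:sieve} their number is
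\[
\ll\frac{M\psi(D)^2}{(\log M)^2}\prod_{\ell\in\mathcal R}\Big(1-\frac1\ell\Big).
\]
Primes of $\mathcal R$ exceeding $M$ affect the product only by a bounded factor, because $z_2\le M^{20}$.

Now let $\mathcal R$ contain all primes in $(z_1,z_2]$, and each prime $\ell\le z_1$ independently with probability $1/2$. An integer $g$ with no prime factor in $(z_1,z_2]$ then avoids $\mathcal R$ with probability $2^{-\omega(g,z_1)}$. The expected value of the product above is $\ll(\log z_1)^{1/2}/\log z_2$. Taking expectations and summing over $M=2^mQ^{1/10}$, we find that the $g$ occurring with this $k$ and $k'$ satisfy
\begin{equation}\label{eq:gsum}
\sum_g\frac{2^{-\omega(g,z_1)}}g\ll\frac{\psi(D)^2}{\log Q}\cdot\frac{(\log z_1)^{1/2}}{\log z_2}.
\end{equation}

For the sum over $k$ and $k'$ we need two estimates. By Mertens' theorem,
\[
\sum_{k\le T^2}\frac{2^{-\omega(k,z_1)}}k\ll\frac{\log T}{(\log z_1)^{1/2}}.
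\]
Also $\psi(D)^4\le\psi(k)^{12}+\psi(k')^{12}+\psi(k'-k)^{12}$ and $\sum_{h\le T^2}\psi(h)^{12}/h\ll\log T$. Using $1/k'\le1/(k'-k)$ in the third term, we get
\[
\sum_{k<k'\le T^2}\frac{\psi(D)^4}{kk'}\ll(\log T)^2.
\]
Hence, by the Cauchy--Schwarz inequality,
\[
\sum_{k<k'\le T^2}\frac{2^{-(\omega(k,z_1)+\omega(k',z_1))/2}\,\psi(D)^2}{kk'}\ll\frac{(\log T)^2}{(\log z_1)^{1/2}}.
\]
Combining this with~\eqref{eq:weight},~\eqref{eq:rankin} and~\eqref{eq:gsum} proves the lemma.
\end{proof}

Fix $Q$. For the pairs with $k'\le K_0$ we apply the lemma with $z_1=z_2=T=K_0$. Their weight is $\ll(\log Q)^{0.52\cdot1.8-1}\ll1$.

For the other poor pairs we also fix $K$, and take $z_1=z$, $z_2=K^{1/10}$ and $T=K$, as~\eqref{eq:z} permits. By~\eqref{eq:j} their weight is
\[
\ll\frac{\log K}{\log Q}(\log z)^{4/5}\ll L^{4/5}\Big(\frac{\log K}{\log Q}\Big)^{1/5}.
\]
The values of $\log K$ form a geometric progression bounded by $2\log Q$, so the sum over $K$ is $O(L^{4/5})$. Summing over $Q$, we conclude that the poor pairs have total weight $O(L^{9/5})$.

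\subsection{Simultaneous collisions}

The matrix of prime exponents of $b_1,\dots,b_t$ has rank $t$, and each of its rows has $\ell^1$-norm at most $3\log H$. So it has a nonzero $t\times t$ minor $\Delta$ with $|\Delta|\le(3\log H)^t$. In particular,
\begin{equation}\label{eq:Delta}
\omega(\Delta)\ll t\log\log H\le(\log x)^{5/2}.
\end{equation}
Recall that $a$ is coprime to every $u_iv_i$ and is not a perfect power. Hence, if $\ell\nmid\Delta$, the number $a^{e_0}b_1^{e_1}\cdots b_t^{e_t}$ is an $\ell$th power in $\Q$ only when $\ell$ divides all the $e_i$.

\begin{lemma}\label{lem:kummer}
Let $\ell\le x$ be an odd prime with $\ell\nmid\Delta$, let $I\subset\{1,\dots,t\}$ have $j$ elements, and let $2\le X_1,X_2\le2x$. The number of pairs with $p\le X_1$, $q\le X_2$ and $\ell\mid g$ that collide at every $i\in I$ is
\[
\ll\frac{X_1X_2}{\ell^{j+2}}+\ell\Lambda^2\sqrt{X_1X_2}.
\]
\end{lemma}

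\begin{proof}
Let $\Gamma$ be the set of the $\ell^{j+1}$ numbers $a^{e_0}\prod_{i\in I}b_i^{e_i}$ with all exponents in $[0,\ell)$. For any prime $p\equiv1\pmod\ell$ with $p\nmid R$, not necessarily in $\cP$, put
\[
f_p(\gamma)=\sum_{\substack{\chi\ (\mathrm{mod}\ p)\\ \chi\text{ of order }\ell}}\chi(\gamma).
\]
This equals $\ell-1$ if $\gamma$ is an $\ell$th power modulo $p$, and $-1$ otherwise. By orthogonality, for any two such primes $p$ and $q$,
\begin{equation}\label{eq:orth}
\sum_{\gamma\in\Gamma}f_p(\gamma)f_q(\gamma)=\ell^{j+1}\,\big|\{(\chi,\chi'):\ \chi(a)=\chi'(a),\ \chi(b_i)=\chi'(b_i)\text{ for all }i\in I\}\big|,
\end{equation}
where $\chi$ and $\chi'$ run over the characters of order $\ell$ modulo $p$ and $q$. In particular the sum is never negative.

Suppose that $p<q$ is one of the pairs to be counted. By (P2), $\chi(a)$ takes each primitive $\ell$th root of unity once as $\chi$ varies, and likewise $\chi'(a)$. Moreover $\chi(b_i)=\chi(a)^{\lambda_i(p)}$ and $\chi'(b_i)=\chi'(a)^{\lambda_i(q)}$, where $\lambda_i(p)\equiv\lambda_i(q)\pmod\ell$ for $i\in I$. So~\eqref{eq:orth} equals $\ell^{j+1}(\ell-1)$. The number of pairs is therefore at most
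\[
\frac1{\ell^{j+1}(\ell-1)}\sum_{\gamma\in\Gamma}S_\gamma(X_1)S_\gamma(X_2),\qquad\text{where}\quad S_\gamma(X)=\sum_{\substack{p\le X,\ p\nmid R\\ p\equiv1\ (\mathrm{mod}\ \ell)}}f_p(\gamma).
\]
Trivially $0\le S_1(X)\le X$. Any other $\gamma\in\Gamma$ is not an $\ell$th power in $\Q$. For it, Lemma~\ref{lem:power}, together with Lemma~\ref{lem:cheb} for $\Q(\zeta_\ell)$, gives
\[
S_\gamma(X)=\ell\cdot\frac{\Li(X)}{\ell(\ell-1)}-\frac{\Li(X)}{\ell-1}+O(\ell\Lambda\sqrt X)\ll\ell\Lambda\sqrt X
\]
for $2\le X\le2x$. The lemma follows.
\end{proof}

\subsection{Bounds for rich pairs}\label{subsec:rich}

By~\eqref{eq:bt}, for any $d\ge1$ the total weight of all pairs with $d\mid g$ is
\begin{equation}\label{eq:trivial}
\ll L^2\sum_{\substack{g\le x\\ d\mid g}}\frac g{\phi(g)^2}\ll\frac d{\phi(d)^2}L^2\log x.
\end{equation}
A pair contributes to $\frac1t\sum_i\Sigma_i$ its weight multiplied by the proportion of indices at which it collides. We divide the rich pairs into three classes.

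First, consider those for which $g$ is divisible by a prime $\ell\mid\Delta$ with $\ell>(\log x)^{20}$. By~\eqref{eq:Delta} and~\eqref{eq:trivial}, their total weight is $O(1)$.

Second, consider those that collide at fewer than $j$ indices. By~\eqref{eq:j} and~\eqref{eq:trivial} with $d=1$, they contribute
\[
\ll\frac1t\cdot\frac{\log x}L\cdot L^2\log x=L.
\]

For the remaining rich pairs, fix $Q$ and $K$. For each such pair there is a prime $\ell\mid g$ with $z<\ell\le K^{1/10}$ and $\ell\nmid\Delta$, and a set $I$ of $j$ indices at which the pair collides. Fix $\ell$ and $I$ as well. Restrict to $p\in(X_1/2,X_1]$ and $q\in(X_2/2,X_2]$, where $X_1,X_2\le2\min\{x,Q^2\}$ are powers of two. Since $\ell^j>z^j=Q^2$, Lemma~\ref{lem:kummer} shows that there are $O(\ell\Lambda^2\sqrt{X_1X_2})$ such pairs. Since $k'>K$, each has weight $O((X_1X_2K)^{-1/2})$ by~\eqref{eq:weight}.

There are $O((\log x)^2)$ choices of $X_1,X_2$, at most $K^{1/10}$ choices of $\ell$, and at most $t^j\le K^{1/10}$ choices of $I$. So the total weight for this $Q$ and $K$ is
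\[
\ll(\log x)^2\Lambda^2K^{3/10-1/2}\ll\exp\big(-\sqrt{\log x}\big),
\]
by~\eqref{eq:Lambda} and~\eqref{eq:Klarge}. The sum over $Q$ and $K$ is $O(1)$.

Thus the rich pairs contribute $O(L)$ to $\frac1t\sum_i\Sigma_i$. Together with Section~\ref{sec:small} and Subsection~\ref{subsec:thin}, this proves Proposition~\ref{prop:key}, and with it Theorem~\ref{thm:main}.

\section{Limitations of the Chebotarev estimates}\label{sec:limit}

In this section we prove Theorem~\ref{thm:limit}. The parameters~\eqref{eq:param} are no longer in force.

Let $m_0$ be a large absolute constant. For $p\le\exp(2^{m_0})$ put $\lambda_i(p)=0$ for all $i$. These classes contain only even integers, and these primes contribute $O(1)$ to the sum in (i). The other primes of $\mathcal Q$ are treated in the ranges $(Y,Y^2]$, where $Y=\exp(2^{m'})$ with $m'\ge m_0$. For one such range put
\[
z=\exp\big((\log Y)^{0.95}\big),\qquad K=\exp\big((\log Y)^{0.96}\big).
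\]
Write $p-1=sr$, where all prime factors of $s$ are at most $z$ and all those of $r$ exceed $z$. The primes with $s\le K$ and a given value of $r$ form one \emph{block}, and each prime with $s>K$ forms a block by itself. Every block has at most $K$ elements. For each block $B$ and each $i$ we shall choose an integer $n_{B,i}$, and put
\[
\lambda_i(p)\equiv n_{B,i}\pmod{p-1}\qquad(p\in B).
\]
We show that every such choice gives (ii), and that some choice gives (i).

\subsection{The classes cover little}

\begin{lemma}\label{lem:ew}
For each $i$, and whatever the integers $n_{B,i}$, the union of the classes $\lambda_i(p)\pmod{p-1}$ over $p\in\mathcal Q\cap(Y,Y^2]$ has density $O((\log Y)^{-1/20})$.
\end{lemma}

\begin{proof}
We adapt the argument of~\cite{ew}. By Rankin's trick, the primes with $s>K$ cover a set of density at most
\[
\sum_{r\le Y^2}\frac1r\sum_{s>K}\frac1s\ll(\log Y)K^{-1/\log z}\prod_{\ell\le z}\big(1-\ell^{-1+1/\log z}\big)^{-1}\ll(\log Y)^2e^{-(\log Y)^{0.01}}.
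\]

Now let $B$ be the block belonging to $r$, and put $n'=n-n_{B,i}$. If $B$ covers $n$, then $r\mid n'$ and $s\mid n'$ for some prime $sr+1\in B$. The condition $r\mid n'$ has density $1/r$, and it is independent of all conditions modulo powers of primes $\ell\le z$. We distinguish two cases.

The set of $n'$ with $\omega(n',z)>\frac32\log\log z$ has density at most
\[
(\log z)^{-\frac32\log\frac32}\prod_{\ell\le z}\Big(1+\frac1{2\ell}\Big)\ll(\log z)^{-0.108}.
\]
Since $\sum_r1/r\ll\log Y/\log z$, this case contributes $\ll(\log Y)^{0.05-0.95\cdot0.108}\le(\log Y)^{-1/20}$.

The set of $n'$ with $s\mid n'$ and $\omega(n',z)\le\frac32\log\log z$ has density at most
\[
(\log z)^{\frac32\log\frac43}\,\frac{(3/4)^{\omega(s)}}s\prod_{\ell\le z,\ \ell\nmid s}\Big(1-\frac1{4\ell}\Big)\ll(\log z)^{0.182}\,\frac{(3/4)^{\omega(s)}}{\phi(s)}.
\]
For fixed $s\le K$, the possible $r$ lie in $(Y^{1/2},Y^2]$, have no prime factor $\le z$, and make $sr+1$ prime. Applying Lemma~\ref{lem:sieve} on dyadic intervals gives $\sum_r1/r\ll\psi(s)/\log z$. Finally, the sum of $(3/4)^{\omega(s)}\psi(s)/\phi(s)$ over all $s$ composed of primes $\ell\le z$ is $O((\log z)^{3/4})$. So this case contributes $\ll(\log z)^{0.182-1+0.75}\le(\log Y)^{-1/20}$.
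\end{proof}

If $m_0$ is large enough, the densities in Lemma~\ref{lem:ew} sum to less than $1/6$ over all the ranges. The small primes cover no odd integer, so (ii) follows.

\subsection{A selection lemma}

Choosing the $n_{B,i}$ independently at random would give errors in (i) as large as $\sqrt{KX}$ when $m$ and $t$ are small. To remove them we use a theorem of Bansal, Dadush, Garg and Lovett~\cite{bdgl}. It states that for any vectors $w_1,\dots,w_h$ of norm at most $1$ in a Euclidean space, there are random signs $\epsilon_1,\dots,\epsilon_h$ such that
\begin{equation}\label{eq:gsw}
\mathbf E\exp\Big\langle\theta,\sum_{e\le h}\epsilon_ew_e\Big\rangle\le\exp\big(C_0\|\theta\|^2\big)\qquad\text{for all }\theta,
\end{equation}
where $C_0$ is an absolute constant. We pass from signs to general choices by the familiar device of repeated halving.

Let $(A_B)$ be a finite family of finite nonempty sets. A \emph{test} is a family $f=(f_B)$ of functions $f_B:A_B\to\mathbb R$. Given a choice $\xi=(\xi_B)$ with $\xi_B\in A_B$, put
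\[
D_f(\xi)=\sum_B\big(f_B(\xi_B)-\overline{f_B}\big),
\]
where $\overline{f_B}$ is the mean of $f_B$ on $A_B$.

\begin{lemma}\label{lem:select}
Let $\mathcal F_0$ and $\mathcal F_1$ be finite families of tests. Suppose that $\sigma>0$ and that $\sum_{f\in\mathcal F_0}f_B(\alpha)^2\le\sigma^2$ for all $B$ and all $\alpha\in A_B$. Put $\sigma_f=\sigma$ for $f\in\mathcal F_0$, and $\sigma_f=(\sum_B\max|f_B|^2)^{1/2}$ for $f\in\mathcal F_1$. Then there is a random choice $\xi$ such that, for all these tests and all $V>0$,
\[
\Pr\big(|D_f(\xi)|>1+V\sigma_f\big)\le2e^{-c_0V^2},
\]
where $c_0>0$ is absolute.
\end{lemma}

\begin{proof}
Replace each $A_B$ by a multiset of $2^J$ of its elements. If $J$ is large, this can be done so that $\sum_B\overline{f_B}$ changes by at most $1$ for every test. We halve the multisets $J$ times, and let $\xi_B$ be the element that survives.

When the multisets have size $2^h$, split each of them into couples $e=(\alpha,\alpha')$. For a couple from the block $B$ put $d_f(e)=f_B(\alpha)-f_B(\alpha')$. Attach to $e$ the vector
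\[
w_e=\Big(\tfrac12\mathbf 1_e,\ \Big(\frac{d_f(e)}{4\sigma}\Big)_{f\in\mathcal F_0}\Big),
\]
where the $\mathbf 1_e$ are orthonormal. Then $\|w_e\|\le1$. Take signs as in~\eqref{eq:gsw}, and keep $\alpha$ or $\alpha'$ according as $\epsilon_e=1$ or $-1$. This changes the sum over $B$ of the means of $f_B$ by
\[
2^{-h}\sum_e\epsilon_ed_f(e)=\Big\langle\theta_f,\sum_e\epsilon_ew_e\Big\rangle.
\]
For $f\in\mathcal F_0$ we may take $\theta_f$ to be $2^{2-h}\sigma$ times a coordinate vector. For $f\in\mathcal F_1$ we may take $\theta_f=2^{1-h}\sum_ed_f(e)\mathbf 1_e$. In both cases $\|\theta_f\|^2\ll2^{-h}\sigma_f^2$.

Apply~\eqref{eq:gsw} at each step, conditionally on the earlier steps. The total change $U_f$ then satisfies $\mathbf Ee^{uU_f}\le\exp(O(u^2\sigma_f^2))$ for all real $u$. Markov's inequality completes the proof.
\end{proof}

\subsection{Equidistribution}

It suffices to arrange that, for $Y<X\le Y^2$, the primes in $(Y,X]$ contribute $O(\sqrt X\log H_t)$ to the sum in (i). Indeed, the ranges grow so quickly that these bounds can then be summed.

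The required bound is trivial if $\log H_t>Y^2$ or $m>Y^2$. Let $T$ be the largest $t$ with $\log H_t\le Y^2$, and put $n_{B,i}=0$ for $i>T$. We choose $(n_{B,1},\dots,n_{B,T})$ from $A_B=(\Z/M_B\Z)^T$, where $M_B$ is the least common multiple of the numbers $p-1$ with $p\in B$. For $t\le T$, $m\le Y^2$, a coset $\mathcal C$ as in (i), and an interval $\mathcal J$, define a test by
\[
f_B(\alpha)=|\{p\in B\cap\mathcal J:\ m\mid p-1,\ (\alpha_1,\dots,\alpha_t)\bmod m\in\mathcal C\}|.
\]
Then $D_f$ is the contribution to (i) of the primes in $\mathcal J\cap(Y,Y^2]$. A subgroup of $(\Z/m\Z)^t$ is generated by $t$ elements, so for given $t$ and $m$ there are at most $m^{t^2+t}$ cosets $\mathcal C$.

Call $(t,m,\mathcal C)$ \emph{special} if $m\le K^2$ and $\log H_t\le K^2$. In that case $t\le(2\log K)^{1/50}$. So the number of special triples is at most
\[
\exp\big(O((\log K)^{1.04})\big)=\exp\big(O((\log Y)^{0.9984})\big)=Y^{o(1)}.
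\]
Let $\mathcal F_0$ consist of the tests with a special triple and a dyadic interval $\mathcal J=(h2^e,(h+1)2^e]\subset(0,2Y^2]$, where $h,e\ge0$ are integers. A block has at most $K$ primes, and each lies in $O(\log Y)$ dyadic intervals. We may therefore take $\sigma=Y^{o(1)}$. Let $\mathcal F_1$ consist of the tests with a non-special triple and $\mathcal J=(0,X]$, where $X\le Y^2$ is an integer. For these tests $\sigma_f^2\le KX/m$.

There are $Y^{O(t^2)}$ tests with a given $t$. Apply Lemma~\ref{lem:select} with $V$ a large constant multiple of $t\sqrt{\log Y}$. By the union bound, there is a choice of the $n_{B,i}$ for which every test satisfies
\[
D_f\ll1+t\sigma_f\sqrt{\log Y}.
\]
We check that this is enough in each case.
\begin{itemize}
\item For a special triple, split $(0,\lfloor X\rfloor]$ into $O(\log Y)$ dyadic intervals. The total error is $Y^{o(1)}\ll\sqrt X$.
\item If $m>K^2$, the error is $\ll1+t\sqrt{X(\log Y)/K}\ll t\sqrt X$.
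\item If $\log H_t>K^2$, the error is $\ll t\sqrt{KX\log Y}\le tK\sqrt X\le t\sqrt{X\log H_t}$.
\end{itemize}
Since $t\le\sqrt{\log H_t}$, all three errors are $O(\sqrt X\log H_t)$. This proves (i) and completes the proof of Theorem~\ref{thm:limit}.

\begin{thebibliography}{99}

\bibitem{bdgl} N. Bansal, D. Dadush, S. Garg and S. Lovett, \emph{The Gram--Schmidt walk: a cure for the Banaszczyk blues}, Theory Comput. 15 (2019), Paper No. 21.

\bibitem{ew} P. Erd\H{o}s and S. S. Wagstaff, Jr., \emph{The fractional parts of the Bernoulli numbers}, Illinois J. Math. 24 (1980), 104--112.

\bibitem{gm} R. Gupta and M. R. Murty, \emph{A remark on Artin's conjecture}, Invent. Math. 78 (1984), 127--130.

\bibitem{hr} H. Halberstam and H.-E. Richert, \emph{Sieve Methods}, Academic Press, 1974.

\bibitem{hb} D. R. Heath-Brown, \emph{Artin's conjecture for primitive roots}, Quart. J. Math. Oxford (2) 37 (1986), 27--38.

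\bibitem{hooley} C. Hooley, \emph{On Artin's conjecture}, J. Reine Angew. Math. 225 (1967), 209--220.

\bibitem{hooleybook} C. Hooley, \emph{Applications of Sieve Methods to the Theory of Numbers}, Cambridge Tracts in Mathematics 70, Cambridge University Press, 1976.

\bibitem{jt} O. J\"arviniemi and J. Ter\"av\"ainen, \emph{Composite values of shifted exponentials}, Adv. Math. 429 (2023), 109187.

\bibitem{kp} P. Kurlberg and C. Pomerance, \emph{On a problem of Arnold: the average multiplicative order of a given integer}, Algebra Number Theory 7 (2013), 981--999. Numbering as in arXiv:1108.5209.

\bibitem{linnik} Yu. V. Linnik, \emph{A remark on the least quadratic non-residue}, C. R. (Doklady) Acad. Sci. URSS 36 (1942), 119--120.

\bibitem{liu} B. Liu, \emph{Two alternative proofs of Artin holomorphy and the extended Riemann hypothesis, with applications}, preprint (2026), arXiv:2612.28560.

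\bibitem{mms} M. R. Murty, V. K. Murty and N. Saradha, \emph{Modular forms and the Chebotarev density theorem}, Amer. J. Math. 110 (1988), 253--281.

\bibitem{serre} J.-P. Serre, \emph{Quelques applications du th\'eor\`eme de densit\'e de Chebotarev}, Publ. Math. Inst. Hautes \'Etudes Sci. 54 (1981), 123--201.

\end{thebibliography}

\end{document}
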